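\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amssymb,mathtools,lmodern}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dd}{{\,\mathrm{d}}}
\newcommand{\e}{{\mathrm{e}}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[A short proof of the Mattner--Schulz theorem]
{A short proof of the Mattner--Schulz theorem\\ on symmetric hypergeometric laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mattner and Schulz determined the exact Kolmogorov distance from a symmetric
hypergeometric or binomial law to each of its usual normal approximations, and
bounded it optimally from both sides. Their theorem is proved here in full by a
shorter argument. The quotient of the point probabilities and the normal
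increments is unimodal on the whole support, for reasons of convexity. This
leaves two comparisons at the centre, for which elementary algebraic bounds on
the Wallis ratio and on the normal integral suffice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Aim}
The purpose of this note is to simplify the proof of the main theorem of Mattner
and Schulz~\cite[Theorem~1.3]{MS}, which contains the theorem of Hipp and
Mattner~\cite{HM} on symmetric binomial laws. All assertions of that theorem are
obtained: the strict inequalities, the whole range of approximating variances,
both optimal constants, and the exceptional case. Apart from calculus, we use
only Wallis' product and the textbook formulas for the means and variances of
the laws in question.

\subsection{Background: optimal Berry--Esseen constants}
Let $\Phi$ be the standard normal distribution function. Esseen~\cite{Esseen}
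showed that the constant in the Berry--Esseen inequality for identically
distributed summands is at least $(3+\sqrt{10})/(6\sqrt{2\pi})=0.4097\ldots$.
Schulz~\cite{Schulz} proved that this value suffices for all two-point laws, and
by a recent preprint of He and Cheng~\cite{HeCheng} it suffices for all laws once
the number of summands exceeds a universal threshold. For symmetric two-point
laws, the optimal constant is the smaller number $1/\sqrt{2\pi}=0.3989\ldots$.
This is the result of~\cite{HM}, and~\cite{MS} carries it over to sampling
without replacement.

\subsection{Symmetric hypergeometric laws}
For $N\in\N$ and $j,r\in\{0,\ldots,N\}$, the hypergeometric law
$\mathrm{H}_{j,r,N-r}$ assigns to each integer $k$ with
$\max\{0,j+r-N\}\le k\le\min\{j,r\}$ the mass
\[
 \frac{\binom rk\binom{N-r}{j-k}}{\binom Nj}
 \;=\;\frac{j!\,(N-j)!\,r!\,(N-r)!}{N!\,k!\,(j-k)!\,(r-k)!\,(N-j-r+k)!}.
\]
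So $j$ and $r$ may be interchanged. The mean is $jr/N$, and for $N\ge2$ the
variance is $jr(N-j)(N-r)/(N^2(N-1))$. In the terminology of~\cite{MS}, $N$ is a
\emph{population size parameter} of this law, and $N=\infty$ is one of every
binomial law $\mathrm{B}_{j,p}$. If the variance is $\sigma^2$, then
\[
 \sigma_0^2\;\coloneqq\;\left(1-\tfrac1N\right)\sigma^2
\]
is the corresponding \emph{usual approximate variance}. Here and below, a real
number divided by $\infty$ is zero.

\begin{Lem}\label{Lem:param}
Let $P$ be a symmetric hypergeometric or binomial law with mean $\frac n2$,
positive variance, and population size parameter $N$. Then $n$ is an integer with
$0<n<N$. If $N=\infty$, then $P=\mathrm{B}_{n,1/2}$. Otherwise $N$ is even and
$P=\mathrm{H}_{N/2,n,N-n}$.
\end{Lem}

\begin{proof}
The mean is the midpoint of the support, which settles the binomial case. Let
$P=\mathrm{H}_{j,r,N-r}$, where we may assume $0<j\le r<N$. If $j+r\le N$, then
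$2jr/N=j$, so $r=\frac N2$. If $j+r>N$, then $2jr/N=2j+r-N$, that is,
$(N-r)(N-2j)=0$. Thus one of $j,r$ equals $\frac N2$, and the other is twice the
mean.
\end{proof}

\subsection{The main result}

\begin{Thm}[Mattner and Schulz]\label{Thm:main}
{\rm\textbf{(a)}}
Consider a symmetric hypergeometric or binomial law with mean $\frac n2$,
variance $\sigma^2>0$, population size parameter $N$, and usual approximate
variance $\sigma_0^2$. Write $F$ for its distribution function and $f$ for its
counting density. Let $\tau\in[\sigma_0,\sigma]$ and
$G(s)\coloneqq\Phi\big((s-\frac n2)/\tau\big)$ for $s\in\R$. Then the number
$d\coloneqq F(\lfloor\frac n2\rfloor)-G(\lfloor\frac n2\rfloor)$ satisfies
\begin{equation}\label{Eq:d}
 d\;=\;G\big(\lceil\tfrac n2\rceil-\big)-F\big(\lceil\tfrac n2\rceil-\big)
  \;=\;\|F-G\|_\infty
  \;=\;\begin{cases}
        \Phi\big(\frac1{2\tau}\big)-\frac12&\text{for odd $n$,}\\[2pt]
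        \frac12f\big(\frac n2\big)&\text{for even $n$,}
       \end{cases}
\end{equation}
and for real $s$ we have
\begin{equation}\label{Eq:strict}
 |F(s)-G(s)|<d\ \text{ if }s\ne\lfloor\tfrac n2\rfloor,\qquad
 |F(s-)-G(s-)|<d\ \text{ if }s\ne\lceil\tfrac n2\rceil.
\end{equation}
Moreover,
\begin{equation}\label{Eq:bounds}
 \frac{\Phi(1)-\frac12}{2}\;\le\;\sigma d\;<\;\frac1{\sqrt{8\pi}},
\end{equation}
with one exception: the upper bound fails precisely when $N=2$ and
$\tau/\sigma\le c$, where $c=0.78\ldots$ solves
$\sqrt{2\pi}\,\big(\Phi(\frac1c)-\frac12\big)=1$.

\smallskip\noindent{\rm\textbf{(b)}}
No smaller interval than the one given by~\eqref{Eq:bounds} contains all the
values of $\sigma d$ that occur for $N=\infty$, where
$\tau=\sigma_0=\sigma=\frac12\sqrt n$.
\end{Thm}

The only earlier proof known to us is the original one. It follows the plan
of~\cite{HM} and treats the two signs of $F-G$ to the right of the centre
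separately. One sign is handled by a monotone quotient. For the other,
monotonicity of a second quotient is established up to
$\frac n2+1+\frac32\sigma$, and a tail estimate combined with a lower bound for
$d$ takes over from there \cite[Lemmas~4.4--4.6]{MS}. These steps draw on fourth
order bounds for normal increments, sharp bounds for quotients of such
increments, and error bounds in the Stirling expansion of central binomial
coefficients \cite[Sections~2 and~3]{MS}. The proof below needs none of these
three tools, no cut-off point, and no tail estimate.

\subsection{The method of proof}
The main point is that one need not know how far the monotonicity of the second
quotient extends. It is enough that the direction changes at most once, since
from then on the sign of the error is dictated by its limit at infinity. The
next lemma makes this precise. In the setting of Theorem~\ref{Thm:main}(a), put
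\[
 m\coloneqq\lceil\tfrac n2\rceil\qquad\text{and}\qquad
 g(s)\coloneqq G(s+1)-G(s)\quad\text{for }s\in\R.
\]

\begin{Lem}\label{Lem:reduction}
Suppose that $\{s\in\Z: f(s)>g(s)\}$ consists of consecutive integers, and that
\begin{equation}\label{Eq:centre}
 f(m-1)<g(m-1)\qquad\text{and}\qquad f(m)>g(m).
\end{equation}
Then \eqref{Eq:d} and \eqref{Eq:strict} hold.
\end{Lem}

\begin{proof}
Let $D(s)\coloneqq G(s)-F(s-)$ for $s\in\R$. Both laws are symmetric about
$\frac n2$, so
\begin{equation}\label{Eq:reflect}
 F(s)-G(s)=D(n-s),
\end{equation}
and in particular $d=D(m)$. For odd $n$ we have $F(m-)=\frac12$, and for even $n$
we have $G(m)=\frac12$ and $F(m-)=\frac12(1-f(m))$. This gives the explicit
values in~\eqref{Eq:d} and shows that $d>0$.

For $s\in\Z$ we have $D(s+1)-D(s)=g(s)-f(s)$. By assumption, and since $f$ has
finite support, this increment is negative exactly on a set $\{m,\ldots,M\}$ with
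$M\ge m$, and it is positive at $m-1$. Hence $D(s)<D(m)$ for all integers
$s\le M+1$ other than $m$. On the integers $s\ge M+1$, the function $D$ is
nondecreasing with limit $0$, so there $D(s)\le0<d$.

For $s\notin\Z$ it follows that $D(s)<D(\lceil s\rceil)\le d$. Finally, for every
real $s$, with $t\coloneqq\lceil s\rceil-1$, we get
\[
 -D(s)=F(t)-G(s)<F(t)-G(t)=D(n-t)\le d.
\]
Thus $|D(s)|<d$ for all real $s\ne m$. Together with~\eqref{Eq:reflect}, this
proves~\eqref{Eq:strict} and $\|F-G\|_\infty=d$.
\end{proof}

The first hypothesis follows from the unimodality of $f/g$, proved in
Lemma~\ref{Lem:unimodal}. For~\eqref{Eq:centre} and~\eqref{Eq:bounds} we change
the scale by the strictly decreasing function
\begin{equation}\label{Eq:v}
 v(t)\;\coloneqq\;\frac1{2\pi t^2}\qquad\text{for }t>0,
\end{equation}
which gives the variance of a normal density of height $t$. On this scale every
quantity to be compared differs from $\tau^2$ by a bounded amount, and rough
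bounds for these amounts (Lemmas~\ref{Lem:normal} and~\ref{Lem:centre}) decide
all the comparisons.

Several ingredients are taken from the earlier proofs \cite{HM,MS}: the
reduction to integers by symmetry, the comparison of $f$ and $g$ through ratios
of neighbouring terms, and the expression of the central probability by Wallis
ratios. So are the short arguments for the lower bound with odd $n$, for $N=2$,
and for part~(b). Up to a reflection, the monotonicity of $f/g$ to the left of
the centre is contained in \cite[Lemma~4.4(a)]{MS}. Counting sign changes of a
difference of densities is a classical device, see Karlin and
Novikoff~\cite{KN}. What is added here is the unimodality on the whole support,
with its proof by log-convexity, and the treatment of the centre on the
scale~\eqref{Eq:v}.

\section{A standard inequality of Wallis type}

For $k\in\N$, let
\[
 w(k)\coloneqq4^{-k}\binom{2k}k\qquad\text{and}\qquad
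 \vartheta(k)\coloneqq\frac1{\pi w(k)^2}.
\]
The following bounds are well known. The lower one is in
Kazarinoff~\cite{Kazarinoff}, and a sharper upper one is in Chen and
Qi~\cite{ChenQi}.

\begin{Lem}\label{Lem:Wallis}
We have $k+\frac14<\vartheta(k)<k+\frac13$ for $k\in\N$.
\end{Lem}

\begin{proof}
For fixed $\gamma$, the sequence $(k+\gamma)w(k)^2$ tends to $1/\pi$ by Wallis'
product. Since $w(k+1)/w(k)=(k+\frac12)/(k+1)$, its increments have the sign of
\[
 (k+1+\gamma)(k+\tfrac12)^2-(k+\gamma)(k+1)^2
 \;=\;(\tfrac14-\gamma)k+\tfrac14(1-3\gamma).
\]
So it increases strictly for $\gamma=\frac14$ and decreases strictly for
$\gamma=\frac13$.
\end{proof}

\section{Bounds for averages of a normal density}

Let $\varphi_\tau$ be the centred normal density with standard deviation
$\tau>0$, and let
\[
 A(h)\;\coloneqq\;\frac1h\int_0^h\varphi_\tau(u)\dd u
 \;=\;\frac{\Phi(h/\tau)-\frac12}h\qquad\text{for }h>0.
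\]
No novelty is claimed for the next lemma. For related and partly sharper bounds
on the normal integral, see P\'olya~\cite{Polya} and Chu~\cite{Chu}.

\begin{Lem}\label{Lem:normal}
We have $\tau^2+\frac13h^2<v(A(h))<\tau^2+\frac23h^2$ for all $\tau,h>0$.
\end{Lem}

\begin{proof}
With $x\coloneqq h/\tau$, the claim reads
\[
 \frac x{\sqrt{1+2x^2/3}}\;<\;\int_0^x\e^{-u^2/2}\dd u\;<\;\frac x{\sqrt{1+x^2/3}}.
\]
Note that $x/\sqrt{1+\gamma x^2}=\int_0^x(1+\gamma u^2)^{-3/2}\dd u$ for
$\gamma>0$. So the right inequality follows from $\e^{u^2/3}>1+u^2/3$. The middle
term minus the left term has a derivative with the sign of
$3\log(1+2x^2/3)-x^2$. As a function of $x^2$, this expression is concave, starts
at $0$ with slope $1$, and tends to $-\infty$. Hence the difference first
increases strictly from $0$ and then decreases to its limit
$\sqrt{\pi/2}-\sqrt{3/2}>0$.
\end{proof}

\section{Two lemmas on symmetric hypergeometric laws, proof of the main result}

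We work in the setting of Theorem~\ref{Thm:main}(a) and move the centre to the
origin. Let
\[
 a\coloneqq\tfrac n2,\qquad b\coloneqq\tfrac{N-n}2,\qquad
 \xi\coloneqq m-a\in\{0,\tfrac12\},
\]
\[
 p(x)\coloneqq f(a+x),\qquad
 q(x)\coloneqq g(a+x)=\int_x^{x+1}\varphi_\tau(u)\dd u.
\]
By Lemma~\ref{Lem:param}, the function $p$ is even, its support is
$\{x\in\xi+\Z:|x|\le\min\{a,b\}\}$, and on this set
\begin{equation}\label{Eq:p}
 p(x)=\frac{\binom{2a}{a+x}\binom{2b}{b+x}}{\binom{2a+2b}{a+b}}
 \quad\text{if }N<\infty,\qquad
 p(x)=4^{-a}\binom{2a}{a+x}\quad\text{if }N=\infty.
\end{equation}
For finite $N$ we have $\sigma^2=ab/(N-1)$ and $\sigma_0^2=ab/N$, while for
$N=\infty$ both equal $a/2$. In either case,
\begin{equation}\label{Eq:sigma0}
 \frac1{\sigma_0^2}\;=\;\frac2a+\frac2b.
\end{equation}

\begin{Lem}\label{Lem:unimodal}
On the support of $p$, the quotient $p/q$ is unimodal, that is, nondecreasing up
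to some point and nonincreasing from there on.
\end{Lem}

\begin{proof}
Write two neighbouring support points as $y-\frac12$ and $y+\frac12$, so that
$2y\in\Z$ and $|y|<\min\{a,b\}$. The increment of $\log(p/q)$ between them is
$S(y)-R(y)$, where, by~\eqref{Eq:p},
\[
 R(y)\coloneqq\log\frac{p(y-\frac12)}{p(y+\frac12)}
  =2\artanh\frac y{a+\frac12}+2\artanh\frac y{b+\frac12},\qquad
 S(y)\coloneqq\log\frac{q(y-\frac12)}{q(y+\frac12)}.
\]
For all real $x$ we have $q(x)=\e^{-x^2/(2\tau^2)}L(x)$ with
$L(x)\coloneqq\int_0^1\e^{-xu/\tau^2}\varphi_\tau(u)\dd u$, and hence
\[
 S(y)=\frac y{\tau^2}+\ell(y)\qquad\text{with}\qquad
 \ell(y)\coloneqq\log L(y-\tfrac12)-\log L(y+\tfrac12).
\]
The function $L$ is strictly decreasing, and it is log-convex by H\"older's
inequality. Therefore $\ell$ is positive and nonincreasing on $\R$. Also
$\ell(-\frac12)=1/(2\tau^2)$, because $q(-1)=q(0)$.

For $y\le-\frac12$ we obtain
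\[
 R(y)\;\le\;\frac{2y}{a+\frac12}+\frac{2y}{b+\frac12}
 \;\le\;\big(y+\tfrac12\big)\Big(\frac2a+\frac2b\Big)
 \;\le\;\frac{y+\frac12}{\tau^2}\;\le\;S(y).
\]
The four steps use, in this order, $\artanh t\le t$ for $t\le0$, the bound
$y>-\min\{a,b\}$, formula~\eqref{Eq:sigma0} with $\tau\ge\sigma_0$, and
$\ell(y)\ge\ell(-\frac12)$. For $y=0$ the increment is $\ell(0)>0$. For $y>0$,
the function
\[
 \frac{S(y)-R(y)}y\;=\;\frac1{\tau^2}+\frac{\ell(y)}y-\frac{R(y)}y
\]
is decreasing, since $\ell(y)/y$ decreases and $(\artanh t)/t$ increases on
$\mathopen]0,1\mathclose[$. So if one increment is negative, then all later ones
are.
\end{proof}

\begin{Lem}\label{Lem:centre}
{\rm\textbf{(a)}} For odd $n$, we have
$\sigma^2+\frac16<v(p(\frac12))<\sigma_0^2+\frac34$.

\smallskip\noindent{\rm\textbf{(b)}} For even $n$, we have
$\sigma^2<v(p(0))<\min\{\sigma_0^2+\frac13,\frac43\sigma^2\}$ and
$v(p(1))>\sigma^2+1$.
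\end{Lem}

\begin{proof}
If $N=2$, then $n=1$ and the claim is $\frac5{12}<\frac2\pi<\frac78$. So let
$4\le N\le\infty$. Since $ab\le N^2/16$ for finite $N$, we have
\begin{equation}\label{Eq:delta}
 \delta\;\coloneqq\;\sigma^2-\sigma_0^2\;=\;\frac{\sigma^2}N
 \;\le\;\frac1{16}+\frac1{16(N-1)}\;\le\;\frac1{16}+\frac1{12N}\;\le\;\frac1{12}.
\end{equation}
Put $V\coloneqq v(p(\xi))$, $\alpha\coloneqq\xi+\frac14$, and
$\beta\coloneqq\xi+\frac13$. For either parity of $n$ we have
$4^{-a}\binom{2a}{a+\xi}=w(a+\xi)$, and likewise for finite $b$. Thus
\eqref{Eq:p} gives
\[
 V=\frac{\vartheta(a+\xi)\,\vartheta(b+\xi)}{2\,\vartheta(N/2)}
 \quad\text{if }N<\infty,\qquad
 V=\frac{\vartheta(a+\xi)}2\quad\text{if }N=\infty.
\]
We apply Lemma~\ref{Lem:Wallis}, using for finite $N$ that
$N<2\vartheta(N/2)<N+\frac23$ and
$(a+t)(b+t)/N=\sigma_0^2+t/2+t^2/N$. In both cases the result is
\begin{equation}\label{Eq:V}
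 \frac{\sigma_0^2+\frac\alpha2+\frac{\alpha^2}N}{1+\frac2{3N}}
 \;<\;V\;<\;\sigma_0^2+\frac\beta2+\frac{\beta^2}N.
\end{equation}
As $(1+\frac2{3N})\sigma^2=\sigma_0^2+\frac53\delta$, the left inequality can be
written as
\begin{equation}\label{Eq:Vlower}
 \Big(1+\frac2{3N}\Big)(V-\sigma^2)\;>\;\frac\alpha2+\frac{\alpha^2}N-\frac53\,\delta.
\end{equation}

(a) Here $\alpha=\frac34$ and $\beta=\frac56$. From \eqref{Eq:Vlower} and
\eqref{Eq:delta} we get
$V-\sigma^2>\frac67(\frac38-\frac5{36})=\frac{17}{84}>\frac16$, and from
\eqref{Eq:V} we get $V-\sigma_0^2<\frac5{12}+\frac{25}{144}<\frac34$.

(b) Here $\alpha=\frac14$ and $\beta=\frac13$. By~\eqref{Eq:delta}, the right
side of~\eqref{Eq:Vlower} is at least
\[
 \frac18+\frac1{16N}-\frac5{48}-\frac5{36N}
 \;=\;\frac1{144}\Big(3-\frac{11}N\Big)\;>\;0,
\]
so $V>\sigma^2$. By~\eqref{Eq:V}, we have
$V-\sigma_0^2<\frac16+\frac1{9N}<\frac13$. Now $a,b\ge1$, which for finite $N$
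gives $ab\ge\frac N2-1$. Hence always $\sigma_0^2\ge\frac12-\frac1N$ and
$\sigma^2\ge\frac13$, and so
\[
 \frac43\sigma^2-\sigma_0^2\;=\;\frac{\sigma_0^2}3+\frac{4\sigma^2}{3N}
 \;\ge\;\frac16+\frac1{9N}\;>\;V-\sigma_0^2.
\]
Finally, \eqref{Eq:p} and \eqref{Eq:sigma0} yield
\[
 v(p(1))\;=\;V\Big(1+\frac1a\Big)^2\Big(1+\frac1b\Big)^2
 \;>\;\sigma^2\Big(1+\frac1{\sigma_0^2}\Big)\;\ge\;\sigma^2+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
By Lemma~\ref{Lem:unimodal}, the integers at which $f>g$ are consecutive. So
\eqref{Eq:d} and \eqref{Eq:strict} follow from Lemma~\ref{Lem:reduction} once we
have checked~\eqref{Eq:centre}, which now reads
\[
 p(\xi-1)<q(\xi-1)\qquad\text{and}\qquad p(\xi)>q(\xi).
\]
We combine Lemmas~\ref{Lem:normal} and~\ref{Lem:centre} with
$\sigma_0\le\tau\le\sigma$. For even $n$, they give
\[
 v(p(0))\;<\;\tau^2+\tfrac13\;<\;v(A(1))\;<\;\tau^2+\tfrac23\;<\;v(p(1)).
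\]
Thus $p(0)>A(1)>p(1)=p(-1)$, and this suffices because $q(-1)=q(0)=A(1)$. For odd
$n$, they give
\[
 v(A(\tfrac12))\;<\;\tau^2+\tfrac16\;<\;v(p(\tfrac12))
 \;<\;\tau^2+\tfrac34\;<\;v(A(\tfrac32)).
\]
Thus $A(\frac12)>p(\pm\frac12)>A(\frac32)$. This suffices because
$q(-\frac12)=A(\frac12)$ and, as $\varphi_\tau$ decreases on $[0,\frac32]$, also
$q(\frac12)<A(\frac32)$.

We turn to~\eqref{Eq:bounds}. Its upper bound is equivalent to $v(2d)>\sigma^2$.
For even $n$ we have $2d=p(0)$, and Lemma~\ref{Lem:centre}(b) applies. For odd
$n$ we have $2d=A(\frac12)$, and if $N\ge4$, then Lemma~\ref{Lem:normal}
and~\eqref{Eq:delta} give
\[
 v(2d)\;>\;\sigma_0^2+\tfrac1{12}\;\ge\;\sigma^2.
\]
If $N=2$, then $\sigma=\frac12$ and $d=\Phi(\sigma/\tau)-\frac12$. In this case
the upper bound says that $\sqrt{2\pi}\,(\Phi(\sigma/\tau)-\frac12)<1$, which
holds if and only if $\tau/\sigma>c$.

For the lower bound with even $n$, we use $v(2d)<\frac43\sigma^2$ from
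Lemma~\ref{Lem:centre}(b), and then the case $\tau=h=1$ of
Lemma~\ref{Lem:normal}, to get
\[
 v(2\sigma d)\;<\;\tfrac43\;<\;v\big(\Phi(1)-\tfrac12\big).
\]
For odd $n$, every support point has distance at least $\frac12$ from the mean,
so $\sigma\ge\frac12$. Then $\tau\le\sigma$ and the concavity of $\Phi$ on
$[0,1]$ give
$2\sigma d\ge2\sigma\big(\Phi(\frac1{2\sigma})-\frac12\big)\ge\Phi(1)-\frac12$.
This completes part~(a).

For part~(b), let $N=\infty$ and let $n$ be odd. Then
$\sigma d=\frac12\sqrt n\,\big(\Phi(1/\sqrt n)-\frac12\big)$. This equals the
lower bound in~\eqref{Eq:bounds} for $n=1$ and tends to the upper bound as
$n\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ChenQi}
C.-P. Chen and F. Qi,
\emph{The best bounds in Wallis' inequality},
Proc. Amer. Math. Soc. \textbf{133} (2005), 397--401.

\bibitem{Chu}
J. T. Chu,
\emph{On bounds for the normal integral},
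Biometrika \textbf{42} (1955), 263--265.

\bibitem{Esseen}
C.-G. Esseen,
\emph{A moment inequality with an application to the central limit theorem},
Skand. Aktuarietidskr. \textbf{39} (1956), 160--170.

\bibitem{HeCheng}
H. He and G. Cheng,
\emph{The Berry--Esseen constant conjecture is eventually true},
preprint (2026), arXiv:2609.06358.

\bibitem{HM}
C. Hipp and L. Mattner,
\emph{On the normal approximation to symmetric binomial distributions},
Teor. Veroyatn. Primen. \textbf{52} (2007), 610--617;
Theory Probab. Appl. \textbf{52} (2008), 516--523.

\bibitem{KN}
S. Karlin and A. Novikoff,
\emph{Generalized convex inequalities},
Pacific J. Math. \textbf{13} (1963), 1251--1279.

\bibitem{Kazarinoff}
D. K. Kazarinoff,
\emph{On Wallis' formula},
Edinburgh Math. Notes \textbf{40} (1956), 19--21.

\bibitem{MS}
L. Mattner and J. Schulz,
\emph{On normal approximations to symmetric hypergeometric laws},
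Trans. Amer. Math. Soc. \textbf{370} (2018), 727--748.
Statement numbers refer to arXiv:1404.7657.

\bibitem{Polya}
G. P\'olya,
\emph{Remarks on computing the probability integral in one and two dimensions},
Proc. Berkeley Symposium on Mathematical Statistics and Probability,
University of California Press, 1949, 63--78.

\bibitem{Schulz}
J. Schulz,
\emph{The optimal Berry--Esseen constant in the binomial case},
Dissertation, Universit\"at Trier, 2016.

\end{thebibliography}

\end{document}
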